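# A short proof of local-to-global conjugacy in relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogopolski and Bux proved the following. If a nonparabolic subgroup $K$ of a finitely generated relatively hyperbolic group is elementwise conjugate into a relatively quasiconvex subgroup $H$, then a finite index subgroup of $K$ is conjugate into $H$, by an element of controlled length. We give a one-page proof, using one thin quadrilateral and two one-line estimates of Gromov products. The same argument bounds the index independently of $K$ and improves the bound on the conjugator.

## 1. Introduction

Throughout, $G$ is generated by a finite symmetric set $X$ and is hyperbolic relative to $\mathbb P=\{P_1,\dots,P_m\}$. We write $d_X$ for the word metric, $|g|_X=d_X(1,g)$, and $\beta(r)$ for the number of elements with $|g|_X\le r$. Let $\Gamma$ be the Cayley graph of $G$ with respect to $X\cup P_1\cup\dots\cup P_m$. It is a hyperbolic space. All geodesics in this paper are geodesics of $\Gamma$.

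A subgroup is *parabolic* if it is conjugate into some $P_i$. An element is *loxodromic* if it has infinite order and is not conjugate into any $P_i$. A subgroup $H$ is *relatively quasiconvex with constant $\varepsilon$* if every vertex of every geodesic with endpoints in $H$ lies within $d_X$-distance $\varepsilon$ of $H$. Every left coset of $H$ then has the same property. The number $\nu$ below is the thin-triangle constant of $(G,\mathbb P,X)$, recalled in Section 2.

**Theorem.** *Let $H\le G$ be relatively quasiconvex with constant $\varepsilon$. Let $K\le G$ be a subgroup each of whose elements is conjugate into $H$. Then $K$ is parabolic, or some finite index subgroup of $K$ is conjugate into $H$.*

*More precisely, suppose that $K$ is infinite and nonparabolic, and let $\ell$ be the least $X$-length of a loxodromic element of $K$. Then there is $z\in G$ with*
$$[K:K\cap zHz^{-1}]\le\beta(\varepsilon+2\nu)\qquad\text{and}\qquad |z|_X\le\varepsilon+C(\ell),$$
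*where the function $C$ does not depend on $H$ or $K$.*

### Previous work

For hyperbolic groups, the qualitative statement is due to Minasyan [Mi, Theorem 1].

The theorem above, apart from the form of the two bounds, is the main theorem of Bogopolski and Bux [BB, Theorem 3.1]. There, as here, the ambient triple $(G,\mathbb P,X)$ is fixed. They take a loxodromic $b\in K$ and, for $a\in K$, study a geodesic hexagon built from a conjugate of $ab^n$. A separate count in each of four cases shows that a long $b$-periodic segment runs close to $H$. They conclude with B. H. Neumann's covering lemma. Their bound on $|z|_X$ is exponential in $\varepsilon$. They state an index bound depending only on $H$ when $G$ is a limit group [BB, Corollary 5.2].

The qualitative statement also follows from a result of Hull, Minasyan and Osin [HMO, Corollary 7.8]. If $K$ contains a loxodromic element and is not virtually conjugate into $H$, they find a loxodromic element of $K$ that is *transverse* to $H$. This is a stronger conclusion, which we do not reprove. It rests on their theory of apt and transverse elements, developed over two sections of that paper, and it comes with no stated bound on the conjugator.

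### What is new

The contribution is the proof in Section 3. We consider the set $S$ of cosets of $H$ that accumulate at both endpoints of $b$. This set is finite, and it is $b$-invariant by definition. A short limit argument shows that $aS\cap S\ne\varnothing$ for every $a\in K$, and Neumann's lemma finishes the proof.

This removes the following ingredients of [BB]:

- the hexagon, the four cases and their counting constants;
- the word-metric stability of quasigeodesics ([Os, Proposition 3.15] and [BB, Lemma 2.13]);
- the theorem on the maximal elementary subgroup $E_G(b)$;
- the theorem on conjugate powers of a loxodromic element.

We also need no acylindricity or WPD property, and no criterion for a broken line to be a quasigeodesic. No result about quasiconvex subgroups is quoted: we use only their definition.

Two ideas are borrowed. Testing the hypothesis on products of $a$ with powers of $b$, and ending with Neumann's lemma, comes from [BB]. The finiteness of $S$ is the mechanism behind the finite height of quasiconvex subgroups ([GMRS], [HW, Section 8]); Minasyan's proof uses the related property of finite width. We prove this finiteness directly. The existence of some index bound depending only on $H$ could also be deduced by combining [BB] with [HW].

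Section 4 is a supplement and is not needed for the theorem. It shows that $C$ can be taken to be an explicit linear function.

## 2. Standard background

Let $d$ be the metric of $\Gamma$, and put $|g|=d(1,g)$. Note that $d\le d_X$. We write $[x,y]$ for a geodesic from $x$ to $y$.

**The boundary.** The Gromov product is
$$(x\,|\,y)=\tfrac12\bigl(|x|+|y|-d(x,y)\bigr).$$
It is at most $d(1,[x,y])$, and it differs from this distance by a uniformly bounded amount.

The group $G$ acts by homeomorphisms on $\Gamma\cup\partial\Gamma$, where $\partial\Gamma$ is the Gromov boundary defined by sequences. We use three basic properties, which hold in any hyperbolic space, proper or not (see [Vä, Section 5]). Here $\xi,\eta\in\partial\Gamma$, and $x_n,y_n$ are vertices.

1. If $x_n\to\xi$, then $y_n\to\xi$ if and only if $(x_n|y_n)\to\infty$.
2. If $x_n\to\xi$ and $y_n\to\eta\neq\xi$, then $(x_n|y_n)$ is bounded. In particular, $d(x_n,y_n)\to\infty$.
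3. For every $r$, the point $\xi$ has a neighbourhood in which any two vertices have Gromov product greater than $r$.

We quote three further facts. None of them involves $H$.

**(A) Thin triangles** [Os, Theorem 3.26]. *There is an integer $\nu\ge1$ such that each vertex on a side of a geodesic triangle is within $d_X$-distance $\nu$ of a vertex on one of the other two sides.*

Drawing diagonals gives the same statement for quadrilaterals and pentagons, with $2\nu$ in place of $\nu$.

**(B) Loxodromic elements.** *Every infinite nonparabolic subgroup contains a loxodromic element. If $b$ is loxodromic, then $b^n$ and $b^{-n}$ converge, as $n\to\infty$, to distinct points $b^+,b^-\in\partial\Gamma$, both fixed by $b$.*

The second assertion holds because $n\mapsto b^n$ is a quasi-isometric embedding of $\mathbb Z$ in $\Gamma$ [Os, Corollary 4.20].

The first is built into the dynamical definition of relative hyperbolicity. Discard the finite $P_i$, which does not affect the assertion. Then $G$ has a convergence action whose maximal parabolic subgroups are the conjugates of the $P_i$ [Hr, Theorem 1.1 and Definition 3.1]. In a convergence group, an infinite subgroup lies in a maximal parabolic subgroup if and only if it has no element of infinite order with exactly two fixed points ([Tu]; see [Hr, Section 3.1]). So an infinite nonparabolic subgroup has such an element $b$. The same criterion, applied to $\langle b\rangle$, shows that $b$ is loxodromic.

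**(C) Neumann's lemma** [Ne, Lemma 4.1]. *If a group is the union of finitely many cosets of subgroups, then one of these subgroups has finite index.*

## 3. Proof of the theorem

**Lemma.** *For distinct $\xi,\eta\in\partial\Gamma$ there are a vertex $v$ and neighbourhoods $U\ni\xi$, $V\ni\eta$ such that every geodesic from a vertex of $U$ to a vertex of $V$ has a vertex within $d_X$-distance $2\nu$ of $v$.*

*Proof.* Take vertices $x_n\to\xi$ and $y_n\to\eta$. By (2), there is $r$ such that each $[x_n,y_n]$ has a vertex $v_n$ with $|v_n|\le r$. Choose $U$ and $V$ as in (3), for the number $r+2\nu$. Fix $n$ with $x_n\in U$ and $y_n\in V$, and put $v=v_n$.

For vertices $x\in U$ and $y\in V$, consider a geodesic quadrilateral $x,x_n,y_n,y$. The sides $[x,x_n]$ and $[y_n,y]$ are at $d$-distance more than $r+2\nu$ from $1$. So their vertices are at distance more than $2\nu$ from $v$, in $d$ and hence in $d_X$. By (A), $v$ is within $d_X$-distance $2\nu$ of a vertex of $[x,y]$. ∎

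*Proof of the theorem.* If $K$ is finite, its trivial subgroup has finite index and lies in $H$. So let $K$ be infinite and nonparabolic. By (B), choose a loxodromic $b\in K$ of least $X$-length $\ell$.

An element lies in $zHz^{-1}$ exactly when it fixes the coset $zH$. Thus the hypothesis says that every element of $K$ fixes a point of $G/H$. We look for a finite $K$-orbit in $G/H$.

**Step 1: a finite $b$-invariant set of cosets.** Apply the lemma to $b^+,b^-$ to obtain $v,U,V$. Define
$$T=\{Y\in G/H: Y\text{ meets both }U\text{ and }V\},$$
$$S=\{Y\in G/H: b^+\text{ and }b^-\text{ lie in the closure of }Y\}\subseteq T.$$
By the lemma and quasiconvexity, every $Y\in T$ meets the $d_X$-ball of radius $\varepsilon+2\nu$ about $v$. Distinct cosets are disjoint, so $T$ has at most $\beta(\varepsilon+2\nu)$ elements.

Any element of $G$ that preserves $\{b^+,b^-\}$ preserves $S$. In particular, $bS=S$. A coset $Y$ fixed by some $b^k$ with $k\geq1$ belongs to $S$, because $b^{\pm kn}y\to b^\pm$ for $y\in Y$. Since $b$ fixes a coset, $S$ is nonempty.

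**Step 2: $aS\cap S\neq\varnothing$ for every $a\in K$.** If $a$ interchanges $b^+$ and $b^-$, then $aS=S$ and we are done. Otherwise we may assume that $ab^+\ne b^-$, after replacing $b$ by $b^{-1}$ and swapping $U,V$ if necessary. Put
$$g_n=b^nab^n\in K.$$
By (2), $|g_n|=d(b^{-n},ab^n)\to\infty$. For either choice of sign,
$$2\,(b^{\pm n}\,|\,g_n^{\pm1})=|b^n|+|g_n|-|a^{\pm1}b^{\pm n}|\ \ge\ |g_n|-|a|.$$
Hence $g_n^{\pm1}\to b^\pm$, by (1).

Let $Y_n$ be a coset fixed by $g_n$, and choose $y_n\in Y_n$ with $|y_n|$ minimal. The points $g_n^{\pm1}y_n$ also lie in $Y_n$, so
$$2\,(g_n^{\pm1}\,|\,g_n^{\pm1}y_n)=|g_n|+|g_n^{\pm1}y_n|-|y_n|\ \ge\ |g_n|.$$
Hence $g_n^{\pm1}y_n\to b^\pm$, again by (1).

It follows that $Y_n\in T$ for all large $n$. As $T$ is finite, a single coset $Y$ equals $Y_n$ for infinitely many $n$. This coset accumulates at $b^+$ and at $b^-$, so $Y\in S$. For any such $n$, the equation $g_nY=Y$ reads
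$$a\,(b^nY)=b^{-n}Y.$$
Both $b^nY$ and $b^{-n}Y$ lie in $S$. Thus $aS\cap S\ne\varnothing$.

**Step 3: conclusion.** By Step 2, $K$ is the union of the finitely many sets
$$\{a\in K: aY=Y'\},\qquad Y,Y'\in S.$$
Each is empty or is a coset of the stabilizer of $Y$ in $K$. By (C), some $Y\in S$ has a finite $K$-orbit. By Step 1, we can write $Y=zH$ with $d_X(v,z)\le\varepsilon+2\nu$. The stabilizer $K\cap zHz^{-1}$ has finite index in $K$ and is conjugate into $H$.

Every coset in the finite orbit of $Y$ is fixed by a positive power of $b$, so it lies in $S$. The index is therefore at most $\beta(\varepsilon+2\nu)$.

Finally, $|z|_X\le\varepsilon+2\nu+|v|_X$, and the vertex $v=v(b)$ was chosen in terms of $b$ alone. Only finitely many elements of $G$ have $X$-length $\ell$, so we may take
$$C(\ell)=2\nu+\max\{|v(b)|_X: b\in G\text{ loxodromic},\ |b|_X=\ell\}.\qquad∎$$

## 4. Supplement: an explicit linear bound

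The theorem is now fully proved. The function $C$ above is not explicit. The same is true of the bound in [BB], which contains a stability constant depending on $b$. The following additional argument makes $C$ explicit.

**Proposition.** *Put $M=(24\nu+3)\beta(2\nu)$. In the theorem one can take*
$$C(\ell)=2\nu+(\nu+1)M\ell.$$

*Proof.* First, every vertex $t$ of a geodesic $[1,g]$ satisfies
$$|t|_X\le(\nu+1)|g|_X.\tag{$*$}$$
This follows by induction on $|g|_X$. Write $g=g's$ with $s\in X$ and $|g'|_X=|g|_X-1$, and apply (A) to the triangle $1,g',g$.

It suffices to show that $d_X(1,Y)\le\varepsilon+C(\ell)$ for every $Y\in S$. Choose $x_n,y_n\in Y$ converging to $b^+$ and $b^-$ respectively. By (2), the geodesics $[x_n,y_n]$ all have a vertex within some $d$-distance $r$ of $1$. By (1), we can fix $n$ so large that, for all $0\le k\le M$, the geodesics $[x_n,b^kx_n]$ and $[y_n,b^ky_n]$ are at $d$-distance more than $r+M\ell+2\nu$ from $1$. Put $L=[x_n,y_n]$. For these $k$, (A) gives:

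> (†) A vertex $u$ with $|u|\le r+M\ell$ on either of $L$, $b^kL$ is within $d_X$-distance $2\nu$ of a vertex of the other.

Let $p$ be a vertex of $L$ with $|p|$ minimal. By (†), each of the $M+1$ distinct points $b^kp$, $0\le k\le M$, is within $d_X$-distance $2\nu$ of a vertex of $L$. At most $24\nu+3$ vertices of $L$ lie within $d$-distance $12\nu+1$ of $p$. By the choice of $M$, there are therefore $k\le M$ and a vertex $q\in L$ with
$$d_X(b^kp,q)\le2\nu,\qquad d(p,q)>12\nu+1.$$

Let $w$ be the vertex of $L$ between $p$ and $q$ with $d(p,w)=4\nu+1$. Then $d(w,q)>8\nu$. Minimality of $|p|$ gives $|w|\ge|p|$. Together with (†), applied to $w$, it also gives $d(b^k,w)\ge|p|-2\nu$.

In the pentagon $1,p,q,b^kp,b^k$, the vertex $w$ is within $d_X$-distance $2\nu$ of a vertex $t$ on a side other than $[p,q]$. Three of these sides are excluded:

- If $t\in[1,p]$, then $d(t,p)\le2\nu$, so $d(w,p)\le4\nu$.
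- If $t\in[q,b^kp]$, then $d(w,q)\le4\nu$.
- If $t\in[b^kp,b^k]$, then $d(t,b^kp)\le4\nu$, so $d(w,q)\le8\nu$.

Thus $t\in[1,b^k]$, and $(*)$ gives $|w|_X\le2\nu+(\nu+1)M\ell$. Since $L$ has its endpoints in $Y$, we also have $d_X(w,Y)\le\varepsilon$. ∎

**Remark.** Since $\beta(2\nu)\le(|X|+1)^{2\nu}$, this bounds $|z|_X$ in terms of $|X|$, $\varepsilon$, $\ell$ and $\nu$ alone.

Some dependence on the ambient geometry is unavoidable, both here and in [BB]. Let $G$ be free on $b,t$, with trivial peripheral subgroup. For $k\ge1$ put
$$h=t^{-k}bt^k,\qquad X=\{b,t,h\}^{\pm1},\qquad H=\langle h\rangle,\qquad K=\langle b\rangle.$$
The exponent sum in $b$ shows that a geodesic word for $h^n$, $n>0$, is a positive word in $b,h$. As $b,h$ freely generate a free subgroup, this word is $h^n$. So $|X|=6$, $\ell=1$, and every $\varepsilon\geq 0$ is a quasiconvexity constant for $H$. But $K\cap zHz^{-1}\ne1$ forces $z\in\langle b\rangle t^k$, and the exponent sum in $t$ then gives $|z|_X\ge k$.
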